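\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\D{\mathcal{D}}
\def\dist{\operatorname{dist}}

\title[Sliding and locking of vortex lattices]{Sliding and locking of vortex lattices in frustrated Josephson junction arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the uniformly frustrated XY model on the square lattice, with flux $f$ per plaquette and ratio of couplings $\lambda$. For small $\lambda$ we determine the ground states for a set of fluxes of almost full measure. At irrational $f$ in this set they are quasiperiodic and slide freely. At rational $f$ they lock to the lattice, for all but countably many $\lambda$, and the minimal energy has a cusp. This establishes the Teitel--Jayaprakash picture for strongly anisotropic arrays. For $\lambda$ close to $1$ we show that sliding is impossible at every flux, which disproves the conjecture that it persists up to the isotropic point. The ground states are identified by a convex duality argument that reduces the lattice problem to an invariant circle of a twist map.
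\end{abstract}

\maketitle

\section{Introduction}

A Josephson junction array is a lattice of superconducting islands joined by weak links. A transverse magnetic field forces into it $f$ vortices per plaquette, where $f$ is the flux through a plaquette in units of the flux quantum. The array carries current without loss only while these vortices stay at rest, and only the lattice can hold them. Its behavior therefore depends on the arithmetic of $f$.

This paper deals with the standard model of such an array at zero temperature, the uniformly frustrated XY model. The couplings in the two lattice directions are $1$ and $\lambda\in(0,1]$.

Whether an array with irrational $f$ is a superconductor has been debated since the 1980s. Teitel and Jayaprakash \cite{TJ} argued that the critical current at $f=p/q$ is at most of order $1/q$, so that it vanishes at irrational $f$. Halsey \cite{H2} found numerically metastable states with nonzero critical current at the golden mean. Candidates for ground states were proposed in \cite{H1,SB,DT}, and simulations show logarithmic cusps of the energy at simple fractions \cite{L}. Yoshino, Nogawa and Kim \cite{YNK2} constructed sliding quasiperiodic states by a formal expansion in $\lambda$ and proposed them as ground states. On numerical grounds they conjectured that ground states slide, and have analytic hull functions, all the way up to $\lambda=1$ \cite{YNK1,YNK2,NYK}. As noted in \cite{NYK}, there was no proof that these states are the true ground states.

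Rigorous results are scarce. Vallat and Beck \cite{VB} showed that the minimal energy is continuous in $f$. The variational analysis of XY models covers the unfrustrated case \cite{ACP} and the fully frustrated one \cite{BCKO}, where ground states are found cell by cell. For the related Lawrence--Doniach model, Alama, Berlinsky and Bronsard \cite{ABB} found the minimizers on a fixed periodic cell at weak coupling. A single row of plaquettes resembles a Frenkel--Kontorova chain \cite{MFF}, and for such chains sliding and locking are described by Aubry--Mather theory \cite{Ba,Ma}. That theory rests on a comparison principle which the two-dimensional array does not have.

We now state the problem. Let $\omega=2\pi f$. A configuration $\theta:\Z^2\to\R$ has the horizontal and vertical \emph{bond phases}
\[
a_{x,y}=\theta_{x+1,y}-\theta_{x,y},\qquad \vp_{x,y}=\theta_{x,y+1}-\theta_{x,y}+\omega x .
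\]
They satisfy
\begin{equation}\label{circ}
a_{x,y}+\vp_{x+1,y}-a_{x,y+1}-\vp_{x,y}=\omega ,
\end{equation}
and any phases that satisfy \eqref{circ} modulo $2\pi$ come, modulo $2\pi$, from a configuration. The energy in $\Lambda_L=\{0,\dots,L-1\}^2$ is
\begin{equation}\label{H}
H^f_L(\theta)=\sum(1-\cos a_{x,y})+\lambda\sum(1-\cos\vp_{x,y}),
\end{equation}
where the sums run over the bonds of $\Lambda_L$. Cutting a box into smaller boxes changes \eqref{H} by at most a constant times the length of the cuts. Hence there is a continuous, even, $1$-periodic function $e(f)$ such that
\[
|L^{-2}\min H_L^f-e(f)|\le C/L .
\]
A \emph{ground state} is a configuration on $\Z^2$ whose energy cannot be lowered by changing finitely many values. An \emph{equilibrium} in $\Lambda_L$ is a configuration with $\partial H^f_L/\partial\theta_{x,y}=0$ at all interior sites. Its \emph{current} $I(\theta)$ is the average of $\lambda\sin\vp_{x,y}$ over the vertical bonds.

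For $\gamma>0$ we introduce the set of fluxes
\[
\F_\gamma=\bigl\{f\in(0,1)\setminus\{\tfrac12\}:\ \dist(kf,\Z)\ge\gamma k^{-2}\ \text{for all }k\ge1\text{ with }kf\notin\Z\bigr\}.
\]
Its measure exceeds $1-4\gamma$, and it contains every reduced fraction $p/q\in(0,1)$ with $3\le q\le1/\gamma$.

Our results concern two regimes. For $\lambda<\lambda_0(\gamma)$ and $f\in\F_\gamma$ we prove that the states proposed in \cite{YNK2} exist, and that the minimizers are among them up to defects of vanishing density (Theorem \ref{thGS}). At irrational $f$ they can be twisted at no cost, and $e$ is differentiable at $f$. At rational $f$, for all but countably many $\lambda$, their critical current is positive and $e$ is not differentiable. For each $f=p/q$ with $q\ge3$ and all small $\lambda$, the increment $e(f+\delta)-e(f)$ has exact order $|\delta|\log(1/|\delta|)$ (Theorem \ref{thA}).

For $\lambda$ near $1$ and noninteger $f$, no ground state has a continuous hull function, and metastable states carry any current below a threshold independent of $f$ (Theorem \ref{thI}). Thus sliding is lost before the isotropic point is reached. We do not determine the ground states at $\lambda=1$ or for $f\notin\F_\gamma$, and we do not consider dynamics.

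The idea of the proof is as follows. The energy of a horizontal bond can be shared between the two adjacent plaquettes in many ways, because an arbitrary odd function of its phase may be passed from one plaquette to the other. Each choice gives a lower bound for $e(f)$ by the energy of a Frenkel--Kontorova chain. We select this function from the stream function of the expected ground state. The chain is then convex and the expected state lies on one of its invariant circles, so the bound is sharp. Near $\lambda=1$ a different effect prevails. A moving vortex must drive some bond phase through $\pi$, and the rest of the lattice is too soft to hold a bond in that position.

\section{Hull function and stream function}\label{s2}

In Sections \ref{s2} and \ref{s3} we take $f\in\F_\gamma$ and $0<\lambda<\lambda_0(\gamma)$, decreasing $\lambda_0$ when necessary. The positive constants $c$, $C$ and those in $O(\cdot)$ depend only on $\gamma$. A function is called \emph{antiperiodic} if $F(s+\pi)=-F(s)$.

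Following \cite{YNK2}, we look for equilibria of the form
\begin{equation}\label{ansatz}
\theta^\alpha_{x,y}=\alpha y+\tfrac\pi2y(y-1)+u(\alpha+\omega x+\pi y),\qquad\alpha\in\R,
\end{equation}
where the hull function $u$ is odd and antiperiodic. Set
\[
Du(s)=u(s+\tfrac\omega2)-u(s-\tfrac\omega2),\qquad B=-Du,\qquad\Phi(s)=s-2u(s).
\]
With $s=\alpha+\omega x+\pi y$, the bond phases of $\theta^\alpha$ are
\begin{equation}\label{phases}
\vp_{x,y}=\Phi(s),\qquad a_{x,y+1}=-a_{x,y}=B(s+\tfrac\omega2)=\tfrac12\bigl(\Phi(s+\omega)-\Phi(s)-\omega\bigr).
\end{equation}
Hence all $\theta^\alpha$ are equilibria if
\begin{equation}\label{hull}
D\sin(Du)+2\lambda\sin s\,\cos2u=0 .
\end{equation}

We work in the Banach algebra of $2\pi$-periodic functions with the norm $\|F\|=\sum|\hat F_k|e^{|k|}$. Its subspace of real, odd, antiperiodic functions is denoted by $X$. The operator $D$ multiplies $\hat F_k$ by $id_k$, where
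\[
d_k=2\sin\pi kf,\qquad|d_k|\ge4\dist(kf,\Z).
\]
A harmonic $k$ is \emph{resonant} if $kf\in\Z$. Let $\Pi$ be the projection on the resonant harmonics, so that $\Pi F(\alpha)$ is the average of $F(\alpha+\omega x)$ over $x\in\Z$. Put $\mu=d_1^2$ and
\[
v_0=\frac2\mu\sin s\ \ \text{if }3f\notin\Z,\qquad v_0=\frac2\mu\Bigl(\sin s+\frac14\sin3s\Bigr)\ \ \text{if }3f\in\Z .
\]

\begin{lemma}\label{lhull}
Equation \eqref{hull} has a solution $u\in X$ with $\|u-\lambda v_0\|\le C\lambda^3$, which depends real analytically on $\lambda\in(0,\lambda_0)$.
\end{lemma}

\begin{proof}
With $u=\lambda v$, the equation becomes $\mathcal P(v)=0$, where
\[
\mathcal P(v)=-D^2v-2\sin s+\lambda^2\mathcal P_2(v)+O(\lambda^4),\qquad\mathcal P_2(v)=\tfrac16D(Dv)^3+4v^2\sin s .
\]
The map $\mathcal P:X\to X$ is analytic. On bounded sets the remainder and its derivative in $v$ are $O(\lambda^4)$.

We have $-D^2v_0=2\sin s$, and the trigonometric polynomial $\mathcal P_2(v_0)$ has no resonant harmonics. Indeed, if $3f\notin\Z$, its harmonics are $\pm1,\pm3$. If $3f\in\Z$ and $z=\frac14\sin3s$, then $\Pi D=0$ and $\Pi[(\sin s+z)^2\sin s]=-\frac14\sin3s+z=0$. So we can solve $D^2w_0=\mathcal P_2(v_0)$ with $w_0\in X$, $\|w_0\|\le C$. Then $\bar v=v_0+\lambda^2w_0$ satisfies $\mathcal P(\bar v)=O(\lambda^4)$.

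Write $8v_0\sin s=8/\mu+N$. The harmonics $j$ of $N$ are $\pm2$, and also $\pm4$ if $3f\in\Z$. All of them satisfy $\dist(jf,\Z)\ge c$. For $v=v_0+O(\lambda^2)$,
\[
\mathcal P'(v)w=(-D^2+8\lambda^2/\mu)w+\lambda^2Nw+\tfrac12\lambda^2D\bigl((Dv_0)^2Dw\bigr)+O(\lambda^4\|w\|).
\]
The Fourier multiplier $T=(-D^2+8\lambda^2/\mu)^{-1}$ satisfies $\|T\|\le C\lambda^{-2}$ and $\|TD\|\le C\lambda^{-1}$. Therefore $T\mathcal P'(v)=1+A+O(\lambda)$, where $A=\lambda^2TN$ and $\|A\|\le C$.

For every $k$ and every harmonic $j$ of $N$, at least one of $|d_k|$, $|d_{k+j}|$ exceeds $c$. Thus $\|TNT\|\le C\lambda^{-2}$ and $\|A^2\|\le C\lambda^2$. It follows that $1+A$ has the bounded inverse $(1-A)(1-A^2)^{-1}$. For $S=(1+A)^{-1}T$ we obtain
\[
\|S\mathcal P(\bar v)\|\le C_1\lambda^2,\qquad S\mathcal P'(v)=1+O(\lambda).
\]
For small $\lambda$ the map $v\mapsto v-S\mathcal P(v)$ is a $\frac12$-contraction of the ball $\|v-\bar v\|\le3C_1\lambda^2$ in $X$ into its interior. Its fixed point is the required solution. Since it is unique in the ball, the implicit function theorem gives analyticity in $\lambda$.
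\end{proof}

In particular,
\begin{equation}\label{Bexp}
\tfrac12\le\Phi'\le2,\qquad\Bigl\|B+\frac{\lambda\cos s}{\sin\pi f}\Bigr\|\le C\lambda^3 .
\end{equation}
Averaging over two consecutive rows, we find that the energy per site of $\theta^\alpha$ is
\begin{equation}\label{E}
E(\alpha)=\Pi\bigl[1-\cos(u(s+\omega)-u(s))+\lambda(1-\sin s\,\sin2u)\bigr](\alpha).
\end{equation}
Its mean vertical current is $\Pi g(\alpha)$, where $g=-\lambda\cos s\,\sin2u$ and $\|g\|\le C\lambda^2$. When \eqref{E} is differentiated, the terms containing $u'$ cancel by \eqref{hull}, so
\begin{equation}\label{Eprime}
E'=\Pi g .
\end{equation}
The function $E$ has periods $\pi$ and $\omega$. It is constant if $f$ is irrational.

Next we show that the stream function $\psi$ of the currents is a function of the horizontal phase $B$. This provides the dual variable $G$.

\begin{lemma}\label{lG}
There is a smooth odd function $G$ on $\R$, with $|G''|\le C\lambda$ and $G''=0$ outside $(-\frac12,\frac12)$, such that $\psi=\frac12\sin B+G'(B)$ satisfies
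\begin{equation}\label{psi}
D\psi=\lambda\sin\Phi-E' .
\end{equation}
Moreover, $G'(B)=D\chi$ for a periodic function $\chi$ with $\|\chi\|_{C^1}\le C$.
\end{lemma}

\begin{proof}
We have $\lambda\sin\Phi=\lambda\sin s\cos2u+g=D(\frac12\sin B)+g$ by \eqref{hull}. On nonresonant harmonics $|d_k|\ge4\gamma k^{-2}$, so we can define $\psi_0=D^{-1}(g-\Pi g)$ and $\chi=D^{-1}\psi_0$. Their Fourier coefficients are $O(\lambda^2k^4e^{-|k|})$. By \eqref{Eprime} it remains to find $G$ with $G'(B)=\psi_0$.

Both $B$ and $\psi_0$ are even, $B$ is antiperiodic, and $\psi_0$ is $\pi$-periodic. Write $\cos ks=T_k(\cos s)$, where the Chebyshev polynomials satisfy $|T_k^{(j)}|\le k^{2j}$ on $[-1,1]$. This gives $B=F_1(\cos s)$ and $\psi_0=F_2(\cos s)$ with $F_1,F_2\in C^\infty[-1,1]$, $F_1$ odd and $F_2$ even. We have $|F_2'|\le C\lambda^2$, and $F_1'\le-\lambda/2$ by \eqref{Bexp}. Hence $F_2\circ F_1^{-1}$ is smooth and even on the range of $B$, with derivative $O(\lambda)$. Extend it to a smooth even function $G'$ which has derivative $O(\lambda)$ and is constant outside $(-\frac12,\frac12)$.
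\end{proof}

\section{Ground states via convex duality}\label{s3}

We prove that $e(f)=E_*:=\min E$, with a remainder that measures the distance from the family \eqref{ansatz}. For later use we allow the flux to differ from $f$. Thus $u,\Phi,B,E,G,\psi$ correspond to $f$, while $\theta$ is any configuration on $\Z^2$ with flux $f+\delta$. We put $\ve=2\pi\delta$ and assume $|\ve|\le1$.

Let $[t]\in(-\pi,\pi]$ denote $t$ reduced modulo $2\pi$. To the plaquette with lower left corner $(x,y)$ we assign
\[
a=[a_{x,y}],\quad b=[a_{x,y+1}],\quad s=s_{x,y}=\Phi^{-1}(\vp_{x,y}),\quad s'=\Phi^{-1}\bigl(\Phi(s)+\omega+\ve+b-a\bigr).
\]
By \eqref{circ}, $s'=s_{x+1,y}$ modulo $2\pi$. We also set
\[
\eta=s'-s-\omega,\qquad\xi=[s_{x,y+1}-s_{x,y}-\pi],\qquad R=(a+b)^2+\eta^2,
\]
and we define the \emph{defect} and the energy of the plaquette by
\[
\D=R+\lambda^2\xi^2+E(s)-E_*,\qquad h=\tfrac12(2-\cos a-\cos b)+\lambda(1-\cos\Phi(s)).
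\]
Below, $\sum$ is the sum over $(x,y)\in\Lambda_L$, so that $H_L^{f+\delta}(\theta)=\sum h+O(L)$. The sums of $F(b)-F(a)$, and of $F(s')-F(s)$ for periodic $F$, telescope to $O(L\sup|F|)$.

\subsection{Lower bound}

Let $\rho$ be the antiperiodic primitive of $2E'u'$. Let $\sigma$ be a primitive of $\psi(s-\frac\omega2)\Phi'(s)$, and let $\bar\sigma$ be the mean value of $\sigma'$. Then $\sigma_0=\sigma-\bar\sigma\Phi$ is periodic. The expression
\[
\mathcal N=G(b)-G(a)-\bar\sigma(b-a)-\sigma_0(s')+\sigma_0(s)
\]
satisfies $\sum\mathcal N=O(L)$. The next lemma uses the classical Weierstrass argument by which orbits on an invariant circle of a twist map are minimizing (cf.\ \cite{Ba}).

\begin{lemma}\label{lplaq}
On every plaquette
\[
h+\mathcal N\ge E(s)-\rho(s)+\ve\bigl(\bar\sigma-\psi(s+\tfrac\omega2)\bigr)+cR-C\ve^2,
\]
with equality if $\ve=0$ and $R=0$.
\end{lemma}

\begin{proof}
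Let $V$ be the even $C^1$ function that equals $1-\cos t$ for $|t|\le\frac12$ and has $V''=\frac1{10}$ elsewhere. On $[\frac12,\pi]$ the difference $1-\cos t-V(t)$ starts with zero value and slope, and it is first convex and then concave. Since $V(\pi)<1.74$, we get $V\le1-\cos$ on $[-\pi,\pi]$. The function $W=\frac12V+G$ satisfies $\frac1{20}\le W''\le1$ and $W'(B)=\psi$.

Put $m=\frac12(\Phi(s')-\Phi(s)-\omega)=\frac12(b-a+\ve)$. By convexity,
\begin{multline}\label{jensen}
\tfrac12(2-\cos a-\cos b)+G(b)-G(a)\ge W(b)+W(-a)\\
\ge2W(m)-\ve W'(m)+c(a+b)^2 .
\end{multline}
Now regard $s,s'$ as independent variables and consider
\[
K(s,s')=2W(m)+\lambda(1-\cos\Phi(s))-E(s)+\rho(s)-\sigma(s')+\sigma(s)+\bar\sigma\omega .
\]
By \eqref{phases},
\[
\partial_{s'}K=\Phi'(s')\bigl(W'(m)-W'(B(s'-\tfrac\omega2))\bigr),\qquad m-B(s'-\tfrac\omega2)=\tfrac12\bigl(\Phi(s+\eta)-\Phi(s)\bigr).
\]
Hence $\eta\,\partial_{s'}K\ge c\eta^2$, and $K(s,s')\ge K(s,s+\omega)+c\eta^2$.

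On the line $s'=s+\omega$ we have $\partial_{s'}K=0$ and, by \eqref{psi},
\[
\partial_sK=\Phi'\,(-D\psi+\lambda\sin\Phi-E')=0 .
\]
So $K(s,s+\omega)$ is constant. We find the constant by averaging in $s$. The functions $G(B)$ and $\rho$ are antiperiodic, the first two terms of $K$ have the same mean as $E$, and $\sigma(s+\omega)-\sigma(s)$ has mean $\bar\sigma\omega$. Thus the constant is zero and $K\ge c\eta^2$.

Together with \eqref{jensen} this gives
\[
h+\mathcal N\ge E(s)-\rho(s)+\ve(\bar\sigma-W'(m))+cR .
\]
It remains to use $|W'(m)-\psi(s+\frac\omega2)|\le C|\eta|$ and Young's inequality. If $\ve=0$ and $R=0$, then $b=-a=B(s+\frac\omega2)$ and every step is an equality.
\end{proof}

The quantity $R$ also controls the relative position of adjacent rows.

\begin{lemma}\label{lxi}
We have
\begin{gather}
|a+B(s+\tfrac\omega2)|+|b-B(s+\tfrac\omega2)|\le C(\sqrt R+|\ve|),\label{ab}\\
\lambda^2\xi_{x,y}^2\le C(R_{x,y}+R_{x+1,y}+R_{x,y+1}+R_{x+1,y+1}+\ve^2).\label{xi}
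\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{ab} follows from $\frac12(b-a+\ve)=B(s+\frac\omega2)+O(|\eta|)$. The top bond of a plaquette is the bottom bond of the next one. Apply \eqref{ab} to this bond from both sides, in the columns $x$ and $x+1$, and use that $B$ is antiperiodic. With $t=s+\frac\omega2$ we find that
\[
|B(t)-B(t+\xi)|^2+|B(t+\omega)-B(t+\omega+\xi)|^2
\]
is bounded by the right hand side of \eqref{xi}. Since $|\sin\omega|\ge c$, the curve $(\cos t,\cos(t+\omega))$ is a nondegenerate ellipse. By \eqref{Bexp} the displayed quantity is therefore at least $c\lambda^2\xi^2$.
\end{proof}

\begin{proposition}\label{plow}
Every configuration satisfies
\begin{equation}\label{low}
H_L^{f+\delta}(\theta)\ge(E_*+2\pi\bar\sigma\delta-C\delta^2)L^2+c\sum\D-CL .
\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lplaq} and \ref{lxi} give
\[
H_L^{f+\delta}(\theta)\ge(E_*+\bar\sigma\ve-C\ve^2)L^2+c_1\sum\D-\sum\rho(s)-\ve\sum\psi(s+\tfrac\omega2)-CL,
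\]
where $c_1$ does not depend on $\lambda$.

By \eqref{Eprime}, $|E''|\le C\lambda^2$. Since $E-E_*\ge0$, this implies $|E'|\le C\lambda\sqrt{E-E_*}$. Also $|\rho'|\le C\lambda|E'|$ and $|\rho''|\le C\lambda^3$. Therefore
\[
|\rho(s_{x,y})+\rho(s_{x,y+1})|=|\rho(s)-\rho(s+\xi)|\le C\lambda^2|\xi|\sqrt{E(s)-E_*}+C\lambda^3\xi^2\le C\lambda\D .
\]
For small $\lambda$ we conclude that $|\sum\rho(s)|\le\frac{c_1}3\sum\D+CL$.

The part $\frac12\sin B$ of $\psi$ is antiperiodic with Lipschitz constant $C\lambda$, so the same pairing bounds its sum by $C\sum\lambda|\xi|+CL$. The other part is
\[
G'(B(s+\tfrac\omega2))=\chi(s+\omega)-\chi(s)=\chi(s')-\chi(s)+O(|\eta|).
\]
Hence $|\ve\sum\psi(s+\frac\omega2)|\le C|\ve|\sum\sqrt\D+CL\le\frac{c_1}3\sum\D+C\ve^2L^2+CL$.
\end{proof}

\subsection{Upper bound}

The configurations $\theta^\alpha$ give $e(f)\le E_*$. For the flux $f+\delta$ we replace $\omega$ by $\omega+\ve$ in \eqref{ansatz}, keep the same $u$, and average the energy over $\alpha$. This yields
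\begin{equation}\label{up}
e(f+\delta)\le\frac1{2\pi}\int_0^{2\pi}\bigl(1-\cos(u(s+\omega+\ve)-u(s))+\lambda(1-\cos\Phi(s))\bigr)\,ds .
\end{equation}
The right hand side has a bounded second derivative in $\delta$. At $\delta=0$ it equals the mean value of $E$.

\subsection{Ground state theorem}

The two bounds match at $\delta=0$, and we arrive at the following result.

\begin{theorem}[ground states]\label{thGS}
For every $\gamma>0$ there is $\lambda_0>0$ such that, for $f\in\F_\gamma$ and $0<\lambda<\lambda_0$:
\begin{itemize}
\item[(i)] $e(f)=\min E$, and $\theta^\alpha$ is a ground state whenever $\alpha$ minimizes $E$. If $f$ is irrational, this holds for every $\alpha$.
\item[(ii)] Let $H^f_L(\theta^L)=e(f)L^2+o(L^2)$ and fix $r,\tau>0$. In all but $o(L^2)$ of the $r\times r$ squares in $\Lambda_L$, the bond phases of $\theta^L$ are within $\tau$, modulo $2\pi$, of those of one of the ground states in (i).
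\end{itemize}
\end{theorem}

\begin{proof}
The equality $e(f)=E_*$ follows from \eqref{low} and the upper bound. Every finite pattern of bond phases of $\theta^\alpha$ recurs, to any accuracy, at a positive density of places. A local change that lowers the energy could be repeated at a positive density of disjoint places, and this would give $e(f)<E(\alpha)$. This proves (i).

In (ii), \eqref{low} gives $\sum\D=o(L^2)$. So $\D$ is as small as we please on and near all but $o(L^2)$ squares. On such a square $s_{x,y}$ is close modulo $2\pi$ to $\alpha+\omega x+\pi y$, where $E(\alpha)$ is close to $E_*$. Hence $\alpha$ is close to a minimum point of $E$. The claim follows from $\vp=\Phi(s)$, \eqref{ab} and \eqref{phases}.
\end{proof}

\begin{remark}
Increasing $\alpha$ twists the phase uniformly in the vertical direction, and the state $\theta^\alpha$ responds with the current $E'(\alpha)$. We call
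\[
i_c(f)=\max|E'|
\]
the critical current of the ground state. This is the notion based on twisting that is used in \cite{TJ}. Currents in arbitrary equilibria are treated in Proposition \ref{pirr}.
\end{remark}

\section{Dependence on the flux and on the anisotropy. Sliding, locking and pinning}

In Sections \ref{s41} and \ref{s42} we keep the assumptions of Theorem \ref{thGS}. Except in Lemma \ref{lres}, constants may now depend on $f$ and $\lambda$.

\subsection{Irrational flux: Sliding vortices}\label{s41}

For irrational $f$ the function $E$ is constant, so $i_c(f)=0$. A stiff superconductor carries a small current $I$ at an energy cost of order $I^2$. We show that here the cost is at least of order $|I|$ in every equilibrium.

\begin{proposition}\label{pirr}
If $f\in\F_\gamma$ is irrational, then $e(f+\delta)=e(f)+2\pi\bar\sigma\delta+O(\delta^2)$. Moreover, every equilibrium $\theta$ in $\Lambda_L$ satisfies
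\begin{equation}\label{cost}
L^{-2}H^f_L(\theta)\ge e(f)+c|I(\theta)|-C/L .
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{low} and \eqref{up} agree at $\delta=0$ and hold for both signs of $\delta$. Their linear terms therefore agree, which proves the first claim.

Now let $\delta=0$, and extend $\theta$ to $\Z^2$ in any way. We differentiate along $\theta+tZ$ at $t=0$, where $Z_{x,y}=y+u'(s_{x,y})$. Since $\theta$ is an equilibrium and $u'$ is bounded,
\begin{equation}\label{dH}
\tfrac d{dt}H_L^f(\theta+tZ)=I(\theta)L^2+O(L).
\end{equation}
Continue $a$ and $b$ continuously in $t$, and put $\mathcal R=h+\mathcal N-e(f)$. The sum of $\mathcal N$ still telescopes, so \eqref{dH} also equals $\sum\dot{\mathcal R}+O(L)$.

The quantity $\mathcal R$ is a smooth function of $s$, $\hat a=a+B(s+\frac\omega2)$ and $\hat b=b-B(s+\frac\omega2)$, periodic in $s$. Here $\rho=0$. By Lemma \ref{lplaq}, $\mathcal R$ is nonnegative for $|a|,|b|\le\pi$ and vanishes when $\hat a=\hat b=0$, so its gradient vanishes there too. Taylor's formula and \eqref{ab} give
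\[
|\partial_s\mathcal R|\le C\D,\qquad|\partial_{\hat a}\mathcal R|+|\partial_{\hat b}\mathcal R|\le C\sqrt\D .
\]
On the other hand $\dot\vp=1-u'(s+\xi)-u'(s)=\Phi'(s)+O(\lambda|\xi|)$, so that $\dot s=1+O(\lambda|\xi|)$. Similarly,
\[
\dot a=-B'(s+\tfrac\omega2)+O(|\eta|),\qquad\dot b=B'(s+\tfrac\omega2)+O(|\eta_{x,y+1}|+\lambda|\xi|).
\]
Thus the derivatives of $\hat a$ and $\hat b$ are $O(\sqrt{\D_{x,y}}+\sqrt{\D_{x,y+1}})$, and $|\dot{\mathcal R}|\le C(\D_{x,y}+\D_{x,y+1})$. We obtain $|I(\theta)|L^2\le C\sum\D+CL$, and \eqref{cost} follows from \eqref{low}.
\end{proof}

\subsection{Rational flux: Locking and cusps}\label{s42}

Let $f=p/q$ in lowest terms, $q\ge3$, and let $Q$ be the least common multiple of $2$ and $q$. Then $E$ has period $2\pi/Q$. We must show that $E$ is not constant, although it is constant up to a high order in $\lambda$. As for the semistandard map \cite{GP}, we keep only the highest harmonic at each order. The resulting recursion is positive when $p=1$, and a Galois conjugation covers the other numerators.

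\begin{lemma}\label{lres}
For all sufficiently small $\lambda$, depending on $f$, the function $E$ has exactly one minimum point $\alpha_0$ modulo $2\pi/Q$, and $E''(\alpha_0)>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} For a number $z$ and a vector $w=(w_j)_{j\in\Z/q\Z}$ with zero sum, let
\[
\mathcal E=\frac1q\sum_j\bigl(1-\cos(w_{j+1}-w_j)-\lambda\sin(\alpha+j\omega)\sin2(z+w_j)\bigr).
\]
By \eqref{hull} and \eqref{E}, the relation $z+w_j=u(\alpha+j\omega)$ defines a critical point of $\mathcal E$ of size $O(\lambda)$, with critical value $E(\alpha)-\lambda$. This remains true for complex $\alpha$ with $|\operatorname{Im}\alpha|\le\frac12$.

The function $\mathcal E$ is entire in $z$, $w$ and $\zeta_\pm=\lambda e^{\pm i\alpha}$. For small $z,\zeta_\pm$, the implicit function theorem gives a unique small critical point in $w$. The critical value $\mathcal E_*(z,\zeta_+,\zeta_-)$ is holomorphic. It is invariant under $\zeta_\pm\mapsto e^{\pm i\omega}\zeta_\pm$ and under $(z,\zeta_\pm)\mapsto(-z,-\zeta_\pm)$. Hence
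\[
\mathcal E_*=\sum_{l\in\Z}\lambda^{q|l|}c_l(z,\lambda^2)e^{ilq\alpha},\qquad c_l(-z,\lambda^2)=(-1)^{lq}c_l(z,\lambda^2).
\]
To first order $w_j=\frac{2\lambda}\mu\cos2z\,\sin(\alpha+j\omega)$, which gives $c_0=-\frac{\lambda^2}\mu\cos^22z+O(\lambda^4)$.

If $q$ is even, then $z=0$ at our critical point because $u$ is antiperiodic. Thus
\begin{equation}\label{even}
E(\alpha)=\text{const}+\lambda^q\bigl(c_1(0,0)e^{iq\alpha}+c_{-1}(0,0)e^{-iq\alpha}\bigr)+O(\lambda^{q+2}).
\end{equation}
If $q$ is odd, put $A(\alpha)=\partial_zc_1(0,0)e^{iq\alpha}+\partial_zc_{-1}(0,0)e^{-iq\alpha}$. Since $z=O(\lambda)$, the equation $\partial_z\mathcal E_*=0$ reads
\[
\frac{8\lambda^2}\mu z\,(1+O(\lambda^2))+\lambda^qA(\alpha)+O(\lambda^{q+2})=0 .
\]
So $z=-\frac\mu8\lambda^{q-2}A(\alpha)+O(\lambda^q)$. As $c_0$ is even in $z$ and $c_{\pm1}$ are odd,
\begin{equation}\label{odd}
E(\alpha)=\text{const}-\frac\mu{16}\lambda^{2q-2}A(\alpha)^2+O(\lambda^{2q}).
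\end{equation}
These expansions hold in a strip, hence in $C^2$. Also $c_{-1}=\overline{c_1}$ for real arguments. The lemma thus follows if $c_1(0,0)\ne0$ in \eqref{even} and $\partial_zc_1(0,0)\ne0$ in \eqref{odd}.

\emph{Step 2: the leading coefficient.} Set $z=\zeta_-=0$ and $\zeta_+=\zeta$. By symmetry the critical point has the form $w_j=-iU(\zeta e^{ij\omega})$, with $U(\zeta)=\sum_{k\ge1}U_k\zeta^k$. The expression
\[
\sin(w_{j+1}-w_j)-\sin(w_j-w_{j-1})-i\zeta e^{ij\omega}\cos2w_j
\]
does not depend on $j$, so it is $O(\zeta^q)$. We have $w_1-w_0=Y(\zeta e^{i\omega/2})$, where $Y_k=d_kU_k$ and a subscript denotes a Taylor coefficient. With $J=\sin Y$ we obtain the recursion
\begin{equation}\label{rec}
J_k=\frac{(\cosh2U)_{k-1}}{d_k},\qquad U_k=\frac{(\arcsin J)_k}{d_k},\qquad1\le k<q .
\end{equation}
By induction, $J_k=U_k=0$ for even $k<q$. Differentiating the critical value in $\zeta$ and in $z$, we find
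\[
q\,c_1(0,0)=\tfrac12(\sinh2U)_{q-1},\qquad\partial_zc_1(0,0)=i(\cosh2U)_{q-1}.
\]
For either parity of $q$ it therefore suffices to show that $\beta(p/q):=(e^{2U})_{q-1}\neq0$.

\emph{Step 3: nonvanishing.} The series of $\cosh$, $\arcsin$ and $\exp$ have nonnegative rational coefficients. By \eqref{rec}, $\beta$ is a polynomial with nonnegative rational coefficients in the numbers $1/d_k$, $k<q$ odd. This polynomial depends only on $q$, and it contains the monomial $d_1^{-2(q-1)}$. It is unchanged if all $d_k$ change sign. For $p=1$ all these $d_k=2\sin(\pi k/q)$ are positive, so $\beta(1/q)>0$.

Replacing $p$ by $q-p$ does not change $d_k$ for odd $k$, so we may assume that $p$ is odd. Then $p$ is coprime to $4q$. Consider the automorphism of the field of $4q$-th roots of unity that raises each root to the power $p$. It sends $i$ to $\pm i$. Hence it sends $2\sin(\pi k/q)$ to $\pm2\sin(\pi kp/q)$, with the same sign for all $k$. So it sends $\beta(1/q)$ to $\beta(p/q)$, which is therefore nonzero.
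\end{proof}

We now convert locking into a singularity of $e$. Part (i) below is the analog of Mather's corner for a single chain \cite{Ma}. The logarithm in (ii) is a two-dimensional effect.

\begin{proposition}\label{prat}
Let $f=p/q\in\F_\gamma$, and let $\delta\neq0$ be sufficiently small.
\begin{itemize}
\item[(i)] If $E$ is not constant, then $e(f+\delta)+e(f-\delta)-2e(f)\ge c|\delta|$.
\item[(ii)] If $E$ is as in Lemma \ref{lres}, then
\begin{equation}\label{cusp}
c|\delta|\log(1/|\delta|)\le e(f+\delta)-e(f)\le C|\delta|\log(1/|\delta|).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta$ be any configuration with flux $f+\delta$.

(i) The function $\sqrt{E-E_*}$ is Lipschitz. Its primitive has the form $M(t)=\bar Mt+M_0(t)$, where $\bar M>0$ and $M_0$ has periods $2\pi$ and $\omega$. Since $\eta=\ve+b-a+2u(s')-2u(s)$, we have
\[
\sum\bigl(M(s')-M(s+\omega)\bigr)=\bar M\sum\eta+O(L)=\bar M\ve L^2+O(L).
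\]
Each term on the left is bounded by $|\eta|\sqrt{E(s)-E_*}+C\eta^2\le C\D$. Thus $\sum\D\ge c|\delta|L^2-CL$. Now \eqref{low} gives $e(f+\delta)\ge e(f)+2\pi\bar\sigma\delta+c|\delta|-C\delta^2$, which proves (i).

(ii) In this case $E(s)-E_*\ge c\,[Q(s-\alpha_0)]^2$. Regard
\[
\Theta_{x,y}=Q\bigl(\theta_{x,y}-u(s_{x,y})-\alpha_0y\bigr)
\]
as a configuration with flux $Q\delta$. Since $Q\omega\in2\pi\Z$, its horizontal and vertical bond phases modulo $2\pi$ are
\[
Q\bigl(a-u(s')+u(s)\bigr)\quad\text{and}\quad Q(s-\alpha_0)+Q\bigl(u(s+\xi)-u(s)\bigr).
\]
By \eqref{ab}, both are within $C(\sqrt\D+|\delta|)$ of $2\pi\Z$. Hence
\[
e(Q\delta)L^2-CL\le H_L^{Q\delta}(\Theta)\le C\sum\D+C\delta^2L^2 .
\]
With \eqref{low} this gives $e(f+\delta)\ge e(f)+c\,e(Q\delta)-C|\delta|$. Both bounds in \eqref{cusp} now follow from Lemma \ref{lapp} in the Appendix.
\end{proof}

We collect the results on strongly anisotropic arrays.

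\begin{theorem}[sliding and locking]\label{thA}
Let $\gamma>0$ and $0<\lambda<\lambda_0(\gamma)$.
\begin{itemize}
\item[(i)] At every irrational $f\in\F_\gamma$ the function $e$ is differentiable, $i_c(f)=0$, and all equilibria satisfy \eqref{cost}.
\item[(ii)] Suppose that $\lambda$ lies outside a certain countable set. Then at every rational $p/q\in\F_\gamma$ the function $e$ is not differentiable, and
\[
0<i_c(p/q)\le C(\gamma)\lambda^2e^{-q}.
\]
These rationals accumulate at every irrational point of $\F_{2\gamma}$.
\end{itemize}
Furthermore, for every reduced fraction $f=p/q$ with $q\ge3$ and all sufficiently small $\lambda$, the function $e$ has the logarithmic cusp \eqref{cusp} at $f$.
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{pirr}. The last claim follows from Lemma \ref{lres} and Proposition \ref{prat}(ii).

For rational $f\in\F_\gamma$ the Fourier coefficients of $E$ are real analytic in $\lambda\in(0,\lambda_0)$. By Lemma \ref{lres}, $E$ can be constant only for countably many $\lambda$. We exclude these values for all rational $f\in\F_\gamma$ and apply Proposition \ref{prat}(i). The upper bound on $i_c$ follows from \eqref{Eprime} and $\|g\|\le C\lambda^2$.

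Finally, let $f\in\F_{2\gamma}$ be irrational, and let $p/q$ be a convergent of $f$ with $q\ge3$. For $0<k<q$ we have $|kf-kp/q|<1/q\le\dist(kp/q,\Z)$. Hence $\dist(kp/q,\Z)\ge\frac12\dist(kf,\Z)\ge\gamma k^{-2}$. Larger $k$ are reduced modulo $q$. Thus $p/q\in\F_\gamma$.
\end{proof}

\subsection{Nearly isotropic arrays: Pinning at every flux}

Here $f$ is arbitrary and all constants are absolute. A bond with phase $\pi$ acts as a negative coupling. One such bond in an otherwise unstrained isotropic square lattice is exactly at the threshold of instability \cite{VKHJ}. A uniform flux always strains a nearby bond, and we show that this pushes the system past the threshold.

\begin{lemma}\label{lpi}
There are $\lambda_1<1$ and $\tau,c_0,N_0>0$ with the following property. Let $\lambda\in[\lambda_1,1]$, and let some bond of $\Lambda_L$ have phase within $\tau$ of $\pi$ modulo $2\pi$. Then there is a function $v$, supported on at most $N_0$ sites, such that
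\[
\min_\pm H_L^f(\theta\pm tv)\le H^f_L(\theta)-c_0t^2,\qquad0<t\le1 .
\]
\end{lemma}

\begin{proof}
Choose axes so that the bond joins $(0,0)$ and $(1,0)$. Let $\mathcal G$ be the potential kernel of the simple random walk on $\Z^2$. We use the following facts \cite[\S15]{Sp}, \cite[\S4.4]{LL}. It has the symmetries of the lattice, its graph Laplacian is $4\delta_0$, and $\mathcal G(z)=\frac2\pi\log|z|+\text{const}+O(|z|^{-2})$. Its values at $(0,0)$, $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ are $0$, $1$, $\frac4\pi$, $4-\frac8\pi$, $\frac8\pi-1$.

Put $v(x,y)=\frac14(\mathcal G(x,y)-\mathcal G(x-1,y))$. Then $v(0,y)=-v(1,y)$ and
\[
v(1,0)=\tfrac14>v(1,1)=\tfrac1\pi-\tfrac14>v(1,2)=\tfrac4\pi-\tfrac54>0 .
\]
Denote by $dv$ the increment of $v$ along a bond. Summation by parts gives $\sum(dv)^2=\frac12$ over all bonds of $\Z^2$, and our bond contributes $\frac14$. On the other six bonds of the rectangle $\{0,1\}\times\{0,1,2\}$ we have $|dv|\ge c$.

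The second variation $\mathcal Q(v)$ of $H^f_L$ is the sum of $(dv)^2$ over the bonds of $\Lambda_L$, weighted by the coupling times the cosine of the phase. By \eqref{circ}, the two plaquettes of the rectangle have the same circulation. So the phase of our bond is an integer combination of the six other phases, with coefficients whose moduli add up to $7$. If $\tau\le\pi-3$, one of these six bonds has phase at distance at least $\frac37$ from $2\pi\Z$, or else is missing from $\Lambda_L$. In both cases its weight is at most $\cos\frac37$. Consequently
\[
\mathcal Q(v)\le-\tfrac14\lambda\cos\tau+\tfrac14-c^2(1-\cos\tfrac37).
\]
This is below a negative constant if $1-\lambda_1$ and $\tau$ are small.

Since $v=O(|z|^{-1})$, the same remains true after setting $v=0$ outside a large fixed disk. Finally,
\[
H^f_L(\theta+tv)+H^f_L(\theta-tv)-2H^f_L(\theta)=t^2\mathcal Q(v)+O(t^4),
\]
and it remains to multiply $v$ by a small constant.
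\end{proof}

As in \cite{NYK}, a configuration is said to have a \emph{continuous hull function} if, modulo $2\pi$,
\[
a_{x,y}=F_1(k_1x+k_2y),\qquad\vp_{x,y}=F_2(k_1x+k_2y).
\]
Here $F_1,F_2$ are continuous maps of the circle $\R/2\pi\Z$ into itself, and the points $k_1x+k_2y$ are dense in the circle. For irrational $f$ the ground states of Theorem \ref{thGS} have this property.

\begin{theorem}[pinning]\label{thI}
There are $\lambda_1<1$ and $\tau,I_0>0$ such that, for $\lambda\in[\lambda_1,1]$ and every $f$:
\begin{itemize}
\item[(i)] All bond phases of a ground state stay at distance at least $\tau$ from $\pi$ modulo $2\pi$. If $f\notin\Z$, no ground state has a continuous hull function.
\item[(ii)] For $|I|\le I_0$ and every $L\ge2$, the energy of the array fed with current $I$,
\begin{equation}\label{tilt}
H^f_L(\theta)-I\sum_{x=0}^{L-1}(\theta_{x,L-1}-\theta_{x,0}),
\end{equation}
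has a local minimizer $\theta^{I,L}$. It is an equilibrium with current $I$, and
\[
\limsup_{L\to\infty}L^{-2}H^f_L(\theta^{I,L})=e(f)+o(|I|)\quad\text{as }I\to0 .
\]
In particular, \eqref{cost} fails for every $f$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The first claim is Lemma \ref{lpi}, applied in a large box around the bond. If there were a continuous hull function, then $F_1,F_2$ would omit the value $\pi$, and $[F_1],[F_2]$ would be continuous real functions. By \eqref{circ}, the function
\[
[F_1(t)]+[F_2(t+k_1)]-[F_1(t+k_2)]-[F_2(t)]
\]
takes values in $\omega+2\pi\Z$. It is continuous and has mean zero, so $f\in\Z$.

(ii) Let $I\ge0$. The case $I<0$ is the same, with representatives in $[-\pi,\pi)$. Let $\theta^{I,L}$ minimize
\begin{equation}\label{aux}
H^f_L(\theta)-I\sum[\vp_{x,y}],
\end{equation}
where the sum is over the vertical bonds of $\Lambda_L$. This is a lower semicontinuous function on a torus, so the minimum is attained.

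A change at $N_0$ sites alters the second term by at most $4\pi N_0I$. If $4\pi N_0I_0<c_0$, Lemma \ref{lpi} shows that no bond phase of $\theta^{I,L}$ is near $\pi$. So \eqref{aux} and \eqref{tilt} differ by a constant near $\theta^{I,L}$, and $\theta^{I,L}$ is a local minimizer of \eqref{tilt}. The variation $\theta_{x,y}+ty$ shows that its current is $I$.

Let $L^2\Gamma_L(I)$ be the minimum of \eqref{aux}. As for $e(f)$, the limit $\Gamma(I)=\lim\Gamma_L(I)$ exists. It is concave and Lipschitz for $I\ge0$, and $\Gamma(0)=e(f)$. Using $\theta^{I,L}$ as a competitor for $\Gamma_L(2I)$, we get
\[
L^{-2}H^f_L(\theta^{I,L})\le2\Gamma_L(I)-\Gamma_L(2I).
\]
Since $\Gamma$ has a right derivative at $0$, we have $2\Gamma(I)-\Gamma(2I)=e(f)+o(I)$.
\end{proof}

\section{Appendix}

The proof of Proposition \ref{prat} uses the familiar logarithmic cost of dilute vortices. We include a proof of the form we need. The lower bound adapts Beck's Fourier method for discrepancy in disks \cite{Be}.

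\begin{lemma}\label{lapp}
For $0<\lambda\le1$, all $f$ and small $\delta\ne0$,
\[
|e(f+\delta)-e(f)|\le C|\delta|\log(1/|\delta|),\qquad e(\delta)\ge c\lambda|\delta|\log(1/|\delta|),
\]
with absolute constants.
\end{lemma}

\begin{proof}
Let $m=2^j$. Consider the $m$-periodic function on plaquettes whose graph Laplacian is $2\pi(m^{-2}-\mathbf 1_{m\Z^2})$. Its rotated gradient $\beta$ is a function on bonds with circulation $2\pi m^{-2}$ modulo $2\pi$. It has mean zero on the bonds of each direction. By Fourier expansion, the sum of $\beta^2$ over a period cell is at most $C\log m$.

Add $\pm\beta$ to the bond phases of a minimizer with flux $f$, and average the energy over the translates of $\beta$. The terms linear in $\beta$ vanish, so $e(f\pm4^{-j})\le e(f)+Cj4^{-j}$. The first bound follows by expanding $|\delta|$ in base $4$ and using the continuity of $e$.

For the second bound let $\delta>0$, and let $\theta$ have flux $\delta$. Now let $\beta$ be the reduced bond phase on the bonds of $\Lambda_L$, and zero on all other bonds. Then $\lambda\sum\beta^2\le CH_L^\delta(\theta)$. Let $2\pi\kappa_P$ be the circulation of $\beta$ around a plaquette $P$. We have $\sum_P\kappa_P=0$, and $\kappa_P\in\delta+\Z$ for $P$ in the box.

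For $z\in\R^2$ let $S_r(z)$ be the sum of $\kappa_P$ over the $n_r(z)$ plaquettes with centers in the disk $B_r(z)$. We take dyadic $r$ with $1\le r\le c\delta^{-1/2}$, so that $t=\delta n_r(z)\le\frac14$. If the disk lies inside the box, then $t-S_r$ is an integer. Hence
\[
t-S_r\le(t-S_r)^2\le\tfrac12t+2S_r^2 .
\]
Integrating in $z$ and using $\int S_r=0$, we get $\int S_r^2\ge\frac\pi4\delta r^2L^2-C_rL$.

On the other hand, the Fourier transforms satisfy
\[
|\hat\kappa(k)|\le C\min(|k|,1)|\hat\beta(k)|,\qquad|\hat{\mathbf 1}_{B_r}(k)|^2\le C\min(r^4,r|k|^{-3}).
\]
Since $|\hat\beta|$ is periodic, Plancherel's theorem and summation over dyadic $r$ give
\[
\sum_rr^{-2}\int S_r^2\,dz\le C\int_{\R^2}\frac{|\hat\beta(k)|^2}{(1+|k|)^3}\,dk\le C\sum\beta^2 .
\]
There are at least $c\log(1/\delta)$ admissible values of $r$. We divide by $L^2$ and let $L\to\infty$.
\end{proof}

\begin{thebibliography}{99}

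\bibitem{ABB} S. Alama, A. J. Berlinsky and L. Bronsard, \emph{Periodic vortex lattices for the Lawrence--Doniach model of layered superconductors in a parallel field}, Commun. Contemp. Math., \textbf{3} (2001), 457--494.

\bibitem{ACP} R. Alicandro, M. Cicalese and M. Ponsiglione, \emph{Variational equivalence between Ginzburg--Landau, XY spin systems and screw dislocations energies}, Indiana Univ. Math. J., \textbf{60} (2011), 171--208.

\bibitem{BCKO} A. Bach, M. Cicalese, L. Kreutz and G. Orlando, \emph{The antiferromagnetic XY model on the triangular lattice: chirality transitions at the surface scaling}, Calc. Var. Partial Differential Equations, \textbf{60} (2021), 149.

\bibitem{Ba} V. Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported, \textbf{1} (1988), 1--56.

\bibitem{Be} J. Beck, \emph{Irregularities of distribution. I}, Acta Math., \textbf{159} (1987), 1--49.

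\bibitem{DT} C. Denniston and C. Tang, \emph{Incommensurability in the frustrated two-dimensional XY model}, Phys. Rev. B, \textbf{60} (1999), 3163.

\bibitem{GP} J. M. Greene and I. C. Percival, \emph{Hamiltonian maps in the complex plane}, Physica D, \textbf{3} (1981), 530--548.

\bibitem{H1} T. C. Halsey, \emph{Josephson-junction arrays in transverse magnetic fields: Ground states and critical currents}, Phys. Rev. B, \textbf{31} (1985), 5728.

\bibitem{H2} T. C. Halsey, \emph{Josephson-junction array in an irrational magnetic field: A superconducting glass?}, Phys. Rev. Lett., \textbf{55} (1985), 1018.

\bibitem{L} M. Lankhorst, A. Brinkman, H. Hilgenkamp, N. Poccia and A. Golubov, \emph{Annealed low energy states in frustrated large square Josephson junction arrays}, Condens. Matter, \textbf{3} (2018), 19.

\bibitem{LL} G. F. Lawler and V. Limic, ``Random Walk: A Modern Introduction,'' Cambridge University Press, 2010.

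\bibitem{Ma} J. N. Mather, \emph{Differentiability of the minimal average action as a function of the rotation number}, Bol. Soc. Brasil. Mat., \textbf{21} (1990), 59--70.

\bibitem{MFF} J. J. Mazo, F. Falo and L. M. Flor\'{\i}a, \emph{Josephson junction ladders: Ground state and relaxation phenomena}, Phys. Rev. B, \textbf{52} (1995), 10433.

\bibitem{NYK} T. Nogawa, H. Yoshino and B. Kim, \emph{Transition by breaking of analyticity in the ground state of Josephson junction arrays as a static signature of the vortex jamming transition}, Phys. Rev. E, \textbf{85} (2012), 051132; arXiv:1108.4533.

\bibitem{Sp} F. Spitzer, ``Principles of Random Walk,'' 2nd edition, Springer, 1976.

\bibitem{SB} J. P. Straley and G. M. Barnett, \emph{Phase diagram for a Josephson network in a magnetic field}, Phys. Rev. B, \textbf{48} (1993), 3309.

\bibitem{TJ} S. Teitel and C. Jayaprakash, \emph{Josephson-junction arrays in transverse magnetic fields}, Phys. Rev. Lett., \textbf{51} (1983), 1999.

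\bibitem{VB} A. Vallat and H. Beck, \emph{Classical frustrated XY model: Continuity of the ground-state energy as a function of the frustration}, Phys. Rev. Lett., \textbf{68} (1992), 3096.

\bibitem{VKHJ} J. Vannimenus, S. Kirkpatrick, F. D. M. Haldane and C. Jayaprakash, \emph{Ground-state morphology of random frustrated XY systems}, Phys. Rev. B, \textbf{39} (1989), 4634.

\bibitem{YNK1} H. Yoshino, T. Nogawa and B. Kim, \emph{Vortex jamming in superconductors and granular rheology}, New J. Phys., \textbf{11} (2009), 013010.

\bibitem{YNK2} H. Yoshino, T. Nogawa and B. Kim, \emph{Vortex solid phase with frozen undulations in superconducting Josephson-junction arrays in external magnetic fields}, Phys. Rev. Lett., \textbf{105} (2010), 257004.

\end{thebibliography}
\end{document}
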